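\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\wt}{\widetilde}

\title{An elementary proof of rigidity for the Stover--Urz\'ua surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Stover and Urz\'ua that there are rigid surfaces of general type with irregularity two and Chern slope $3-\frac{4}{n^2}$ for every odd $n \ge 3$. It uses neither ball quotients nor a computer, and it extends to even $n$.
\end{abstract}

\section{Introduction}\label{sec:Intro}

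Few constructions of rigid surfaces of general type are known; Bauer and Catanese survey them in \cite{BauerCatanese}. Compact ball quotients are rigid, and their Chern slope $\frac{c_1^2}{c_2}$ attains the Bogomolov--Miyaoka--Yau bound of $3$. Hirzebruch \cite{Hirzebruch} produced surfaces with slopes tending to $3$ from below by taking branched covers of an abelian surface. Stover and Urz\'ua \cite{StoverUrzua} adapted his construction to obtain the first rigid surfaces with this behavior. Our purpose is to give an elementary proof of their theorem.

\begin{thm}[Stover--Urz\'ua]\label{thm:Main}
Let $n \ge 3$ be odd. There is a smooth complex projective surface $V_n$, minimal and of general type, with the following properties:
\begin{enumerate}
\item its irregularity is $2$;
\item its Chern slope is $3-\frac{4}{n^2}$;
\item its canonical divisor is ample;
\item $H^1(V_n, \Theta_{V_n}) = 0$, where $\Theta$ denotes the tangent sheaf, and so $V_n$ is rigid.
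\end{enumerate}
\end{thm}

As recorded in \cite{StoverUrzua}, the case $n=3$ goes back to Zuo \cite{Zuo}.

We use the same surfaces as \cite[\S 4]{StoverUrzua}. Thus $V_n$ is a cyclic cover of degree $n$ of an abelian surface $A$ blown up at its $n$-torsion points, and the branch locus consists of four families of parallel elliptic curves. The difficult parts of the theorem are (1) and (4). In \cite{StoverUrzua}, (1) is proved by viewing $V_n$ as a compactified ball quotient and abelianizing the corresponding lattice, starting from presentations found with Magma. Then (4) is deduced from (1) using logarithmic differentials and Fujiki's rigidity theorem for open ball quotients \cite{Fujiki}.

Our proof of (1) rests on one observation. Each divisor on $A$ that enters the formula for the irregularity stays ample after one of the four families is subtracted from it, and so Kodaira vanishing applies. For (4) we work with the cokernel of the differential of $V_n \to A$. This sheaf is a line bundle on a canonical curve, and it reduces rigidity to two facts of linear algebra. Those facts are proved in \S\ref{sec:Hirz}. Parts (1)--(3) are proved in \S\ref{sec:Cyclic}, and (4) in \S\ref{sec:Rigidity}. No result of \cite{StoverUrzua} is assumed.

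Several ingredients come from earlier work. The calculations for (2) and (3) are essentially those of \cite{Hirzebruch, StoverUrzua}, and the idea of deriving rigidity from the irregularity is Stover and Urz\'ua's. Computing the irregularity of a cyclic cover on its base is a method of Zariski \cite{Zariski}, which we use in the form given by Esnault and Viehweg \cite{EsnaultViehweg}. The cokernel above is Horikawa's normal sheaf of a map \cite{Horikawa}. Penegini--Polizzi \cite{PeneginiPolizzi} and Pignatelli--Polizzi \cite{PignatelliPolizzi} used such sheaves to compute $H^1(\Theta)$ for other surfaces of irregularity two. Polizzi, Rito, and Roulleau \cite{PRR} deduced the rigidity of certain double covers from the uniqueness of Hirzebruch's configuration of four elliptic curves, and Lemma \ref{lem:Lines} is a first-order form of that uniqueness.

Stover and Urz\'ua expected rigidity for even $n$ too. In Appendix A we show that Theorem \ref{thm:Main} holds for all even $n \ge 2$, for a suitable choice of the cyclic cover. The proof for odd $n$ does not depend on the appendix.

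\section{Hirzebruch's elliptic curves}\label{sec:Hirz}

Set $\zeta = \frac{1+\sqrt{-3}}{2}$, $T = \bbC/\bbZ[\zeta]$, and $A = T \times T$. We identify every tangent space of $A$ with $W = \bbC^2$, with coordinates $(z,w)$. The index $\al$ always runs over $\{0,1,\zeta,\infty\}$. Define
\[
\ell_0 = w, \qquad \ell_1 = w - z, \qquad \ell_\zeta = w - \zeta z, \qquad \ell_\infty = z.
\]
Each $\ell_\al$ is both a linear form on $W$, with kernel a line $W_\al$, and a homomorphism $A \to T$, with kernel an elliptic curve $T_\al$. Since $\zeta$ and $\zeta - 1 = \zeta^2$ are units, any two of the $\ell_\al$ give an isomorphism $A \to T \times T$. In particular,
\begin{equation}\label{eq:Form}
T_\al^2 = 0, \qquad T_\al \cdot T_\beta = 1 \quad (\al \neq \beta).
\end{equation}

Fix $n \ge 2$, and let $T[n]$ and $U = T[n] \times T[n]$ be the groups of $n$-torsion points of $T$ and $A$. The divisor $D_\al = \ell_\al^{-1}(T[n])$ consists of $n^2$ translates of $T_\al$, each containing $n^2$ points of $U$. For $\al \neq \beta$, the divisors $D_\al$ and $D_\beta$ meet transversally, exactly in $U$. The elements of $T[n] \cong (\bbZ/n)^2$ sum to zero, so $D_\al \sim n^2 T_\al$.

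Let $\sig : Y \to A$ be the blowup at $U$. The exceptional curve $E_p$ over $p \in U$ is the space $\bbP(W)$ of lines in $W$, and $E = \sum E_p$ is a canonical divisor on $Y$. The strict transforms
\begin{equation}\label{eq:Strict}
\wt{D}_\al = \sig^* D_\al - E \sim n^2 \sig^* T_\al - E
\end{equation}
together form $4n^2$ disjoint elliptic curves. Each of these curves has self-intersection $-n^2$ and meets $E$ in $n^2$ points. Moreover, $\wt{D}_\al$ meets $E_p$ transversally at the single point $W_\al \in \bbP(W)$.

The next two lemmas will prevent $A$ and $U$, respectively, from deforming.

\begin{lem}\label{lem:Lines}
A conjugate-linear map $\mu : W \to W$ with $\mu(W_\al) \subseteq W_\al$ for all $\al$ is zero.
\end{lem}

\begin{proof}
The conditions for $\al = 0, \infty$ give $\mu(z,w) = (a \bar z, b \bar w)$. The condition for $\al = 1$ gives $a = b$. The condition for $\al = \zeta$ then gives $a \bar\zeta = a \zeta$, so $a = 0$.
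\end{proof}

\begin{lem}\label{lem:Points}
Let $v : U \to W$ be a function such that, for each $\al$, the number $\ell_\al(v(p))$ depends only on $\ell_\al(p)$. Then $v$ is constant.
\end{lem}

\begin{proof}
We may assume that $v(0) = 0$. The conditions for $\al = 0, \infty$ give $v(z,w) = (\phi(z), \psi(w))$ for functions $\phi, \psi : T[n] \to \bbC$ vanishing at $0$. The condition for $\al = 1$, applied to $(z,w)$ and $(0, w-z)$, gives
\[
\psi(w) - \phi(z) = \psi(w - z).
\]
Taking $w = z$ shows that $\phi = \psi$. Hence $\psi$ is a homomorphism from a finite group to $\bbC$, and so it is zero.
\end{proof}

\section{The cyclic covers}\label{sec:Cyclic}

From here until the appendix, $n \ge 3$ is odd. We recall the standard construction of cyclic covers \cite[\S 3]{EsnaultViehweg}. Let $B$ be a nonzero effective divisor on $Y$ with smooth support and multiplicities prime to $n$, and suppose that $B \sim nL$. Taking an $n$-th root of the equation of $B$ and normalizing yields a smooth connected projective surface $V$ and a finite map $f : V \to Y$ of degree $n$. This map is \'etale away from $B$, has the local form $(x,y) \mapsto (x^n, y)$ over $B$, and satisfies
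\[
f_* \calO_V = \bigoplus_{i=0}^{n-1} \calO_Y\big(-iL + \lfloor iB/n \rfloor\big).
\]

We apply this to $B = \wt{D}_0 + \wt{D}_1 + (n-1)(\wt{D}_\zeta + \wt{D}_\infty)$. For $0 < i < n$, set
\[
M_i = ni\,(T_0 + T_1) + n(n-i)(T_\zeta + T_\infty), \qquad L_i = \sig^* M_i - 2E.
\]
By \eqref{eq:Strict} we have $B \sim nL_1$ and
\[
iL_1 - \lfloor iB/n \rfloor = iL_1 - (i-1)(\wt{D}_\zeta + \wt{D}_\infty) \sim L_i.
\]
Let $V = V_n$ be the cover defined by $L = L_1$. Then
\begin{equation}\label{eq:Push}
f_* \calO_V = \calO_Y \oplus \bigoplus_{i=1}^{n-1} \calO_Y(-L_i).
\end{equation}

Put $h = \sig \circ f : V \to A$. Write $f^* \wt{D}_\al = n R_\al$ and $R = \sum R_\al$, and write $F_p = f^* E_p$ and $F = \sum F_p$. The curves $F_p$ are smooth, and $h$ maps each component of $R_\al$ isomorphically onto a component of $D_\al$. For any component $C$ of $R$, the projection formula gives
\begin{equation}\label{eq:Numbers}
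F \cdot F_p = -n, \qquad R \cdot F_p = 4, \qquad F \cdot C = n^2, \qquad R \cdot C = -n.
\end{equation}
The divisor of the Jacobian determinant of $h$ is the canonical divisor
\[
K = F + (n-1) R.
\]

\begin{prop}\label{prop:Chern}
The divisor $K$ is ample, so $V$ is minimal of general type. Its Chern numbers are $c_1^2 = 3n^5 - 4n^3$ and $c_2 = n^5$.
\end{prop}

\begin{proof}
By \eqref{eq:Numbers}, $K \cdot F_p = 3n - 4 > 0$, and $K \cdot C = n > 0$ for each component $C$ of $R$. Therefore
\[
K^2 = n^4 (3n-4) + (n-1) \cdot 4n^2 \cdot n = 3n^5 - 4n^3 > 0.
\]
An irreducible curve not contained in $K$ maps to a curve in $A$. That curve meets the ample divisor $D_0 + D_\infty$, whose preimage lies in $K$. Thus $K$ is positive on every curve, and it is ample by the Nakai--Moishezon criterion. The branch curves have Euler number zero, so $c_2(V) = n\, c_2(Y) = n^5$.
\end{proof}

We now compute the irregularity. This is the only place where the parity of $n$ matters.

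\begin{prop}\label{prop:Irregularity}
The map $h^* : H^1(A, \calO_A) \to H^1(V, \calO_V)$ is an isomorphism. In particular, $V$ has irregularity $2$.
\end{prop}

\begin{proof}
By \eqref{eq:Push}, it suffices to show that $H^1(Y, -L_i) = 0$ for $0 < i < n$. Put $j = n - i$. Then $i \neq j$, because $n$ is odd. We treat the case $i > j$; in the other case, exchange $i$ with $j$ and the indices $0, 1$ with $\zeta, \infty$.

Consider the divisor
\[
N = M_i - D_0 \sim n(-j T_0 + i T_1 + j T_\zeta + j T_\infty)
\]
on $A$. From \eqref{eq:Form} we get
\[
N^2 = 2n^2 j (i - j) > 0, \qquad N \cdot T_0 = n(n + j) > 0, \qquad N \cdot T_\infty = ni > 0.
\]
On an abelian surface, a divisor of positive square that has positive degree against an ample divisor is itself ample. Hence $N$ is ample, and $H^1(A, N) = 0$ by Kodaira vanishing.

Now $\wt{D}_0 - L_i = E - \sig^* N$, so there is an exact sequence
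\[
0 \to \calO_Y(-L_i) \to \calO_Y(E - \sig^* N) \to \calO_{\wt{D}_0}(E - \sig^* N) \to 0.
\]
The last term has degree $n^2 - n(n+j) < 0$ on every component of $\wt{D}_0$, so it has no nonzero sections. Since $E$ is canonical, Serre duality shows that $H^1$ of the middle term is dual to $H^1(Y, \sig^* N) = H^1(A, N) = 0$. It follows that $H^1(Y, -L_i) = 0$.
\end{proof}

\section{Rigidity of $V_n$}\label{sec:Rigidity}

Define the sheaf $\calN$ by the exact sequence
\begin{equation}\label{eq:Normal}
0 \to \Theta_V \xrightarrow{\ dh\ } W \otimes \calO_V \to \calN \to 0.
\end{equation}
We first describe $\calN$, and then examine the two maps adjacent to $H^1(V, \Theta_V)$ in the long exact sequence.

\begin{lem}\label{lem:Normal}
The sheaf $\calN$ is a line bundle on the nonreduced curve $K$. Moreover:
\begin{enumerate}
\item on a component $C$ of $R_\al$, it restricts to the quotient $(W/W_\al) \otimes \calO_C$ of $W \otimes \calO_C$;
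\item for each $p \in U$, the natural map $W \to H^0(F_p, \calN|_{F_p})$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
At a point $x$ of $K$, the rank of $dh_x$ is at most one. If $x \in R_\al$, then the image of $dh_x$ is $W_\al$, because $h$ embeds $R_\al$ as $D_\al$. If $x \in F_p$, then the image is the line $f(x) \in E_p = \bbP(W)$. Indeed, we have just seen this when $x \in R$. Otherwise $f$ is a local isomorphism at $x$, and the claim is the corresponding property of the blowup $\sig$.

Thus $dh$ vanishes nowhere, and in suitable local frames it is the diagonal matrix with entries $1$ and $\det dh$. Its cokernel $\calN$ is therefore locally isomorphic to $\calO_K$.

The fiber of $\calN$ at $x$ is $W / \mathrm{im}(dh_x)$. This proves (1). It also shows that $\calN|_{F_p}$ is the pullback of the tautological quotient $\calO(1)$ of $W \otimes \calO$ on $E_p = \bbP(W)$. Since $L_i \cdot E_p = 2$, equation \eqref{eq:Push} gives
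\[
H^0(F_p, \calN|_{F_p}) = H^0\big(E_p,\, \calO(1) \oplus \calO(-1)^{\oplus (n-1)}\big) = W. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:H0}
The map $W \to H^0(V, \calN)$ is surjective.
\end{lem}

\begin{proof}
Let $s$ be a section of $\calN$. By Lemma \ref{lem:Normal}(2), its restriction to $F_p$ comes from a vector $v(p) \in W$. By Lemma \ref{lem:Normal}(1), its restriction to a component $C$ of $R_\al$ is a constant in $W/W_\al$. For $p \in U \cap h(C)$, evaluating $s$ at the point $F_p \cap C$ shows that this constant is the class of $v(p)$. Hence $\ell_\al(v(p))$ depends only on $\ell_\al(p)$, and $v$ is constant by Lemma \ref{lem:Points}. After subtracting the image of this vector from $s$, we may assume that $s$ vanishes on $F$.

Suppose that $s$ vanishes on $F + kR$, where $0 \le k \le n-2$. Its restriction to $F + (k+1)R$ is then a section of $\calN|_R \otimes \calO_R(-F - kR)$. By Lemma \ref{lem:Normal}(1) and \eqref{eq:Numbers}, this line bundle has degree $-n^2 + kn < 0$ on each component of $R$. So $s$ vanishes on $F + (k+1)R$. By induction it vanishes on $K$, that is, $s = 0$.
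\end{proof}

\begin{lem}\label{lem:H1}
The map $H^1(V, \Theta_V) \to H^1(V, W \otimes \calO_V)$ is zero.
\end{lem}

\begin{proof}
By Proposition \ref{prop:Irregularity}, any class in the target is pulled back from $A$. It is therefore represented by $h^* \mu$, where $\mu$ is a constant $W$-valued $(0,1)$-form on $A$. In other words, $\mu$ is a conjugate-linear map $W \to W$.

Suppose that this class comes from $H^1(V, \Theta_V)$, and let $C$ be a component of $R_\al$. By Lemma \ref{lem:Normal}(1), the composition
\[
\Theta_V \to W \otimes \calO_V \to (W/W_\al) \otimes \calO_C
\]
is zero, so the class has zero image in $H^1(C, (W/W_\al) \otimes \calO_C)$. As $h$ identifies $C$ with a translate of $T_\al$, this image is represented by the constant form $W_\al \to W/W_\al$ induced by $\mu$. A nonzero constant $(0,1)$-form on an elliptic curve has nonzero Dolbeault class. Hence $\mu(W_\al) \subseteq W_\al$ for all $\al$, and $\mu = 0$ by Lemma \ref{lem:Lines}.
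\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Propositions \ref{prop:Chern} and \ref{prop:Irregularity} give everything except (4). From \eqref{eq:Normal} we have the exact sequence
\[
W \to H^0(V, \calN) \to H^1(V, \Theta_V) \to H^1(V, W \otimes \calO_V).
\]
The first map is surjective by Lemma \ref{lem:H0}, and the last is zero by Lemma \ref{lem:H1}. Thus $H^1(V, \Theta_V) = 0$. The Kuranishi space of $V$ is then a point, so $V$ is rigid.
\end{proof}

\section*{Appendix A: Covers of even degree}

\renewcommand{\thethm}{A.\arabic{thm}}
\setcounter{thm}{0}

When $n$ is even, one summand of \eqref{eq:Push} escapes the argument of Proposition \ref{prop:Irregularity}. We deal with it by changing the $n$-th root of $\calO_Y(B)$.

\begin{prop}\label{prop:Even}
For every even $n \ge 2$, there is a surface with all the properties listed in Theorem \ref{thm:Main}.
\end{prop}

\begin{proof}
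Write $n = 2m$, and let $P$ be a divisor on $A$ with $nP \sim 0$. Repeat the construction of \S\ref{sec:Cyclic} with $M_i + iP$ in place of $M_i$. Equation \eqref{eq:Push} still holds, and no intersection number changes. So all the arguments above apply, except for the proof that $H^1(A, N) = 0$ when $i = j = m$. In that case
\[
N \sim nm(-T_0 + T_1 + T_\zeta + T_\infty) + mP,
\]
and it remains to choose $P$ so that $H^1(A, N) = 0$.

Let $G \subset A$ be the elliptic curve $w = (1+\zeta) z$. It meets $T_0$ in $|1 + \zeta|^2 = 3$ points and each other $T_\al$ in one point, so $N \cdot G = 0$. Let $P_0$ be the pullback under $\ell_\infty$ of a divisor class of order exactly $n$ on $T$. Since $\ell_\infty$ maps $G$ isomorphically to $T$, the class $mP_0$ is nontrivial on $G$. We can therefore choose $P \in \{0, P_0\}$ so that $N$ is nontrivial on $G$.

An effective divisor with zero intersection against $G$ is a sum of fibers of $A \to A/G$, and so its class is trivial on $G$. Hence $H^0(A, N) = 0$. Since $T_0$ is nef and $N \cdot T_0 > 0$, we also have $H^2(A, N) = H^0(A, -N)^* = 0$. Finally $\chi(N) = N^2/2 = 0$, and so $H^1(A, N) = 0$.
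\end{proof}

\begin{thebibliography}{99}

\bibitem{BauerCatanese}
I.~Bauer and F.~Catanese.
On rigid compact complex surfaces and manifolds.
\emph{Adv. Math.} 333 (2018), 620--669.

\bibitem{EsnaultViehweg}
H.~Esnault and E.~Viehweg.
\emph{Lectures on vanishing theorems}.
DMV Seminar 20, Birkh\"auser, 1992.

\bibitem{Fujiki}
A.~Fujiki.
An $L^2$ Dolbeault lemma and its applications.
\emph{Publ. Res. Inst. Math. Sci.} 28 (1992), 845--884.

\bibitem{Hirzebruch}
F.~Hirzebruch.
Chern numbers of algebraic surfaces: an example.
\emph{Math. Ann.} 266 (1984), 351--356.

\bibitem{Horikawa}
E.~Horikawa.
On deformations of holomorphic maps I.
\emph{J. Math. Soc. Japan} 25 (1973), 372--396.

\bibitem{PeneginiPolizzi}
M.~Penegini and F.~Polizzi.
Surfaces with $p_g=q=2$, $K^2=6$, and Albanese map of degree $2$.
\emph{Canad. J. Math.} 65 (2013), 195--221.

\bibitem{PignatelliPolizzi}
R.~Pignatelli and F.~Polizzi.
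A family of surfaces with $p_g=q=2$, $K^2=7$ and Albanese map of degree $3$.
\emph{Math. Nachr.} 290 (2017); arXiv:1604.07685.

\bibitem{PRR}
F.~Polizzi, C.~Rito, and X.~Roulleau.
A pair of rigid surfaces with $p_g=q=2$ and $K^2=8$ whose universal cover is not the bidisk.
\emph{Int. Math. Res. Not.} 2020, no.~11, 3453--3493.

\bibitem{StoverUrzua}
M.~Stover and G.~Urz\'ua.
Rigid surfaces arbitrarily close to the Bogomolov--Miyaoka--Yau line.
arXiv:1909.00435.

\bibitem{Zariski}
O.~Zariski.
On the irregularity of cyclic multiple planes.
\emph{Ann. of Math.} 32 (1931), 485--511.

\bibitem{Zuo}
K.~Zuo.
\emph{Kummer-\"Uberlagerungen algebraischer Fl\"achen}.
Bonner Math. Schriften 193, 1989.

\end{thebibliography}

\end{document}
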